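\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\barD}{{\overline{\mathbb D}}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\eps}{\epsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\BV}{{\rm BV}}
\newcommand{\Lip}{{\rm Lip}}

\title{Sharp Decay of Correlations for Fully Coupled NonMarkovian Intermittent Maps in Any Dimension}
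\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eslami, Melbourne and Vaienti obtained sharp polynomial decay of correlations for nonMarkovian skew products with a neutral circle, assuming that the map is close to a product and expands strongly away from the circle. We remove both assumptions, as well as the skew product structure, in every dimension. We also let the order of tangency be an arbitrary positive $C^2$ function on the neutral torus. The invariant measure is finite exactly when the minimum of this function is less than one. In that case we find the leading term of the correlation function for all H\"older observables, with no condition on their supports.
\end{abstract}

\section{Introduction}

The maps of Pomeau \& Manneville~\cite{PM}, which expand everywhere except at a neutral fixed point, are the basic examples of polynomial mixing. For the interval maps of Liverani, Saussol \& Vaienti~\cite{LSV}, with left branch $x(1+2^\gamma x^\gamma)$ and $\gamma\in(0,1)$, the correlation function
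\[
\rho_{v,w}(n)=\int v\,w\circ f^n\,d\mu-\int v\,d\mu\int w\,d\mu
\]
of the absolutely continuous invariant probability measure $\mu$ is $O(n^{-(1/\gamma-1)})$ for $v$ H\"older and $w$ bounded~\cite{Hu,Young}. Operator renewal theory shows that this rate is attained~\cite{G04,Sarig}.

Much less is known in higher dimensions when there is no Markov partition. Eslami, Melbourne \& Vaienti~\cite[Theorem~1.1]{EMV} obtained the same rate for the maps $f(x,\theta)=(f_1(x,\theta),4\theta)$ of $[0,1]\times\T$, where $f_1=x(1+x^\gamma u(x,\theta))$ for $x\le\frac34$ and $f_1=4x-3$ for $x>\frac34$. They assume that $u(0,\cdot)$ is constant, that $x\partial_xu$ and $\partial_\theta u$ are small, that $f_1(\frac34,\theta)>\frac{15}{16}$, and that $Df$ contracts no vector. Their argument needs expansion greater than $3$, which excludes the doubling map. Their lower bounds concern observables supported in $\{x\ge\frac34\}$.

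In this paper we show that these restrictions are unnecessary. Moreover, the dynamics of $\theta$ may depend on $x$, and the exponent $\gamma$ may depend on $\theta$.

\subsection{Statement of the main results}

Fix $d\ge1$ and $a\in(0,1)$, and set
\[
M=[0,1]\times\T^d,\quad X=[0,a]\times\T^d,\quad Y=M\setminus X,\quad N=\{0\}\times\T^d,\quad \Sigma=\{a\}\times\T^d .
\]
We consider maps $f=(f_1,f_2):M\to M$ with the following properties.
\begin{itemize}
\item[(H1)] On $X$ we have $f_1(x,\theta)=x(1+x^{\gamma(\theta)}u(x,\theta))$, where $\gamma>0$, $u>0$ and $f_2|_X$ are $C^2$. The derivative $Df$ is invertible on $X$, and $g=f_2(0,\cdot)$ is an expanding map of $\T^d$.
\item[(H2)] $f|_Y$ extends to a $C^2$ map on $\overline Y$ with invertible derivative. Also $f_1(a+,\theta)\equiv0$, and $f_1>0$ on $Y$.
\end{itemize}
Every point outside $N$ then visits $Y$. Let $\varphi:Y\to\mathbb Z^+$ be the first return time and $F=f^\varphi$ the first return map. Our last assumption is that $F$ is eventually expanding, however weakly.
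\begin{itemize}
\item[(H3)] $\sup_Y\|(DF^k)^{-1}\|<1$ for some $k\ge1$.
\end{itemize}

Write $\gamma_0=\min\gamma$, $\gamma_1=\max\gamma$ and $\alpha=1/\gamma_0$. Let $\nu$ be the absolutely continuous invariant probability measure of $g$. The rates are expressed through the sequence $\xi_n$ defined by
\begin{equation}\label{eq:xi}
\Phi(\xi_n)=\frac{\alpha}{n},\qquad\text{where}\quad \Phi(x)=\int_{\T^d}x^{\gamma(\theta)}u(0,\theta)\,d\nu(\theta).
\end{equation}
This sequence is regularly varying with index $-\alpha$. If $\gamma$ is constant, then $\xi_n=(\gamma n\int u(0,\cdot)\,d\nu)^{-\alpha}$. If the global minima of $\gamma$ are nondegenerate, Laplace's method gives $\xi_n\sim{\rm const}\cdot n^{-\alpha}(\log n)^{\alpha d/2}$. Define
\[
A_n=\bigcap_{j=0}^{n-1}f^{-j}X,\qquad E(n)=\xi_n\sum_{j=1}^nj\xi_j,\qquad I_v=\int v(0,\cdot)\,d\nu-\int v\,d\mu .
\]
For constant $\gamma<1$, the order of $E(n)$ is $n^{-\alpha}$, $n^{-2}\log n$ or $n^{-2(\alpha-1)}$ according as $\alpha>2$, $\alpha=2$ or $\alpha<2$. This is the error term of~\cite{EMV,G04}.

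Let $\|\cdot\|_\eta$ be the norm on $C^\eta(M)$. In Section~\ref{sec:B} we define spaces $\cB_p$ of bounded functions vanishing off $Y$. They contain $1_Yv$ for every $v\in C^{1/p}(M)$. Finally, let $\|w\|_*=|1_Xw|_\infty+|1_Yw|_1$.

\begin{thm}\label{thm:decay}
Assume (H1)--(H3) and $\gamma_0<1$. Then $f$ has a unique absolutely continuous invariant probability measure $\mu$, and $\mu(A_n)\sim cn\xi_n$ for some $c>0$. Given $\eta\in(0,1)$, there exists $C>0$ such that the following hold for all $n\ge1$.
\begin{itemize}
\item[(a)] Let $v\in C^\eta(M)$. Then $|\rho_{v,w}(n)|\le Cn\xi_n\|v\|_\eta|w|_\infty$ for all $w\in L^\infty(M)$. Moreover,
\[
\lim_{n\to\infty}\sup_{|w|_\infty\le1}\frac{|\rho_{v,w}(n)|}{cn\xi_n}=2|I_v|,
\qquad
\lim_{n\to\infty}\frac{\rho_{v,w}(n)}{cn\xi_n}=I_vI_w\quad\text{for $w$ continuous.}
\]
\item[(b)] Let $v$ lie in $C^\eta(M)$ or in $\cB_{1/\eta}$, with norm $\|v\|$, and let $\|w\|_*<\infty$. Then
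\[
\Big|\rho_{v,w}(n)-\int_{A_n}\Big(v-\int v\,d\mu\Big)\Big(w\circ f^n-\int w\,d\mu\Big)d\mu\Big|\le CE(n)\|v\|\,\|w\|_* .
\]
If $v$ and $w$ vanish off $Y$, the integral over $A_n$ can be replaced by $\mu(A_n)\int v\,d\mu\int w\,d\mu$.
\item[(c)] If $v\in\cB_{1/\eta}$ and $\int v\,d\mu=0$, then $|\rho_{v,w}(n)|\le C\xi_n\|v\|\,\|w\|_*$.
\item[(d)] If $\gamma$ is constant, then (b) and (c) also hold for bounded $v$ of bounded variation vanishing off $Y$, with $\|v\|=\|v\|_\BV+|v|_\infty$ and with $|1_Yw|_{d+1}$ in place of $|1_Yw|_1$.
\end{itemize}
\end{thm}

No upper bound on $\gamma_1$ is required. The condition on $\gamma_0$ is optimal:

\begin{thm}\label{thm:infinite}
Assume (H1)--(H3) and $\gamma_0\ge1$. Then $f$ has no absolutely continuous invariant probability measure, but has an infinite $\sigma$-finite absolutely continuous invariant measure $\mu$ with $\mu(Y)=1$. If $\gamma_0>1$, there exists $c>0$ such that
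\[
\lim_{n\to\infty}n\xi_n\int v\,w\circ f^n\,d\mu=c\int v\,d\mu\int w\,d\mu
\]
for all $p>1$, $v\in\cB_p$ and $w\in L^1(Y)$.
\end{thm}

\begin{rmk}
Condition (H3) holds if, for some norm on $\R^{1+d}$, $Df$ is noncontracting on $X$ and expanding on $\overline Y$. This covers the maps in~\cite{EMV}.

It also holds for every skew product $f_2=g(\theta)$ satisfying (H1) and (H2) with $\partial_xf_1\ge1$ on $X$ and $\partial_xf_1>1$ on $\overline Y$. Indeed, $(DF)^{-1}$ is then block triangular, it is bounded by Lemma~\ref{lem:branch} (which does not use (H3)), and products of its diagonal blocks decay exponentially.

For an example that is not a skew product, suppose in addition that $\partial_xf_1>1$ for $x>0$. Take $f_2=2\theta+\eps k(x,\theta)$ with $k$ any $C^2$ function and $\eps$ small, and use the norm $\max\{|\dot x|,C|\dot\theta|\}$ with $C$ large.
\end{rmk}

\begin{rmk}
In the version of~\cite[Theorem~1.1(b,c)]{EMV} dated 30 June 2021, bounded variation observables are paired with $|w|_1$. The renewal estimate in~\cite[Section~5]{EMV} has $|w|_2$, in agreement with part (d) for $d=1$. The pairing with $|w|_1$ fails for such observables (Remark~\ref{rmk:L1}), and parts (b,c) recover it on $\cB_p$. As in that renewal estimate, we keep the exact tail $\mu(A_n)$ in (b). We give no rate for $\mu(A_n)\sim cn\xi_n$ or for the limits in (a), and we do not consider the limit laws of~\cite{EMV}.
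\end{rmk}

\subsection{Comparison with earlier results and methods}

Apart from~\cite{EMV}, the closest work is that of Gou\"ezel~\cite{G07}. He introduced Markovian skew products with a variable exponent and proved limit theorems when $\gamma$ has a unique nondegenerate minimum and $\gamma_1<\min\{1,\frac32\gamma_0\}$. The idea that long excursions follow an averaged equation comes from that paper. Other intermittent skew products are studied in~\cite{BB,BBD,LR}. Our maps need not preserve any smooth family of fibres.

Multidimensional nonMarkovian maps with an isolated neutral point are treated in~\cite{HV09,HV19}. General lower bounds for systems modelled by Young towers are given in~\cite{BK,BMT}, and~\cite{BMT} observed that $w$ needs no support condition in estimates such as (c). In one dimension, asymptotics for observables that are constant near the neutral point go back to~\cite{G04}. We do not construct a Young tower, and we use no uniform distortion bound for $F$ when $\gamma$ varies.

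Our spaces are multidimensional versions of Keller's spaces of generalized bounded variation~\cite{Keller}. The quasi-H\"older spaces of~\cite{Saussol} measure oscillation in $L^1$, and their difficulties with nonconformal maps are discussed in~\cite{EMV}. We measure oscillation in $L^p$, with smoothness exactly $1/p$. The weight of a long branch and its contraction then enter with exponents $1-1/p$ and $1/p$, so nothing is lost, and rare branches with poor contraction are harmless.

Weakly expanding piecewise smooth maps can fail to have absolutely continuous invariant measures, because discontinuities accumulate~\cite{Buzzi,Tsujii}. Here, much as for $\beta$-transformations, one side of each cut is sent next to the invariant set $N$. This replaces the strong expansion assumed in~\cite{EMV}.

\subsection{Structure of the paper}

Section~\ref{sec:F} contains the averaging argument near $N$ and the geometry of the inverse branches of $F$. In Section~\ref{sec:B} we obtain the spectral properties of $F$ and the tail of $\varphi$. Section~\ref{sec:R} proves Theorems~\ref{thm:decay}(a,b,c) and~\ref{thm:infinite}, and Section~\ref{sec:BV} proves Theorem~\ref{thm:decay}(d).

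\paragraph{Notation}
We write $a\ll b$ for $a=O(b)$, and $a\asymp b$ for $a\ll b\ll a$. Balls $B(z,\eps)$ are open balls in $\R\times\T^d$, and $|\cdot|_p$ is the $L^p$ norm for Lebesgue measure. The letter $J$ denotes an absolute Jacobian, $\barD$ is the closed unit disk, and $\varphi_k=\sum_{i<k}\varphi\circ F^i$. We set $\sigma_n=\xi_n/n$ and $\xi_0=\xi_1$. Throughout, $\tau$ denotes various constants in $(0,1)$.

\section{Estimates for the first return map $F$}\label{sec:F}

In this section and the next, $\gamma_0>0$ is arbitrary. The function $\bar\gamma(x)=x\Phi'(x)/\Phi(x)$ is the mean of $\gamma$ for the probability measure proportional to $x^\gamma u(0,\cdot)\nu$, and $x\bar\gamma'(x)$ is its variance. Since $\nu$ has full support, $\bar\gamma(x)\to\gamma_0$ as $x\to0$. Hence $\Phi$ and $\xi_n$ are regularly varying with indices $\gamma_0$ and $-\alpha$. Also $\xi_n\gg n^{-\alpha}$ and $\sum_{j>n}\sigma_j\ll\xi_n$.

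\subsection{Backward orbits}

Let $a'=\min f_1(a,\cdot)>a$ and $W=[0,a')\times\T^d$. The map $f:X\cap f^{-1}W\to W$ is a proper local homeomorphism, hence a covering. A \emph{backward orbit} is a sequence $z_j=(x_j,\theta_j)$ with $x_0>0$, and with $z_j\in X$ and $fz_j=z_{j-1}$ for $j\ge1$. Every point of $W\setminus N$ starts one.

Put $\Delta=x^{\gamma(\theta)}u(x,\theta)$, $\ell=(1+\gamma)\Delta$ and $\Delta_j=\Delta(z_j)$, so that $x_{j-1}=x_j(1+\Delta_j)$. Since $x^{\gamma_1}\ll\Delta\ll x^{\gamma_0}$, the increments of $x_j^{-\gamma_0}$ are bounded above and those of $x_j^{-\gamma_1}$ are bounded away from zero. Also $x_j^\eps\Delta_j\ll x_{j-1}^\eps-x_j^\eps$ for each $\eps>0$. Hence
\begin{equation}\label{eq:rough}
(x_0^{-\gamma_0}+j)^{-\alpha}\ll x_j\ll j^{-1/\gamma_1},\qquad \sum_{j\ge1}x_j^\eps\Delta_j\ll1 .
\end{equation}
Define $s_0=1$ and
\begin{equation}\label{eq:s}
s_n=\exp\Big(-\sum_{j=1}^n\ell(z_j)\Big)\le(x_n/x_0)^{1+\gamma_0}.
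\end{equation}
With $\kappa=\min\{\gamma_0,\frac12\}$ we have $\Delta^2\ll x^\kappa\Delta$. Differentiation gives, on $X\setminus N$,
\begin{equation}\label{eq:Df}
\partial_xf_1=1+\ell+O(x\Delta),\quad |\partial_\theta f_1|\ll x^\kappa\Delta,\quad |\nabla\ell|\ll\frac{\Delta}{x},\quad|\nabla\log Jf|\ll1+\frac{\Delta}{x} .
\end{equation}

Fix $b>0$ small, in particular with $b<\min f_1(1,\cdot)$. For $x\in[0,b]$, the maps $g_x=f_2(x,\cdot)$ are uniformly expanding and uniformly $C^2$. It is classical (see~\cite{Baladi}) that their invariant densities $\pi_x$ are uniformly Lipschitz and bounded below, and that their transfer operators satisfy
\[
\Big\|\cL_x^m\chi-\pi_x\int\chi\Big\|_\Lip\ll\tau^m\|\chi\|_\Lip
\]
uniformly in $x$. Since $\pi_{x'}-\cL_x^m\pi_{x'}=\sum_{j<m}\cL_x^j(\cL_{x'}-\cL_x)\pi_{x'}=O(m|x-x'|)$, optimizing $m$ gives
\begin{equation}\label{eq:pi}
|\pi_x-\pi_{x'}|_\infty\ll|x-x'|\,\big|\log|x-x'|\big| .
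\end{equation}

Let $z=(x,\theta)$ with $0<x\le b$. Each $\bar\theta\in g_x^{-1}\theta$ continues to a uniformly Lipschitz curve $\bar\theta(t)\in g_t^{-1}\theta$, $0\le t\le x$. The function $t\mapsto f_1(t,\bar\theta(t))$ increases strictly from $0$ to a value greater than $x$, so it equals $x$ exactly once. This matches the points $\bar\theta$ bijectively with the preimages $z'=(x',\theta')\in X$ of $z$, and $|\theta'-\bar\theta|\ll x-x'=x'\Delta(z')$. Give the transition $z\to z'$ the probability
\[
\frac{\pi_x(\bar\theta)}{\pi_x(\theta)Jg_x(\bar\theta)} .
\]
These numbers sum to one. They make the backward orbit of $z_0$ into a Markov chain, with law $\PP=\PP_{z_0}$.

\begin{lemma}\label{lem:back}
For backward orbits with $x_0\le b$, uniformly in $n$,
\[
\|(Df^n(z_n))^{-1}\|\ll s_n,\qquad
\frac1{Jf^n(z_n)}\asymp s_n\prod_{j=1}^n\frac1{Jg_{x_j}(\theta_j)}\asymp s_n\,\PP(z_1,\dots,z_n).
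\]
\end{lemma}

\begin{proof}
Choose a Riemannian metric on $\T^d$ in which all the $g_x$ expand by a factor $\Gamma>1$. Use the norm $\max\{|\dot x|,\eps|\dot\theta|\}$ on tangent vectors. According to which term attains the maximum, $Df$ expands by at least $\partial_xf_1-|\partial_\theta f_1|/\eps$ or $\Gamma-\eps|\partial_xf_2|$. For $\eps$ and then $b$ small, the first factor is the smaller. By~\eqref{eq:Df} it equals $\exp(\ell+O(x^\kappa\Delta))$. Now~\eqref{eq:rough} gives the first estimate.

Next, $Jf=Jg_x\cdot|\partial_xf_1-\partial_\theta f_1(\partial_\theta f_2)^{-1}\partial_xf_2|=Jg_x\exp(\ell+O(x^\kappa\Delta))$. By~\eqref{eq:pi}, the probability of the transition $z_{j-1}\to z_j$ is
\[
\frac{\pi_{x_j}(\theta_j)}{\pi_{x_{j-1}}(\theta_{j-1})Jg_{x_j}(\theta_j)}\exp O(x_j^\kappa\Delta_j).
\]
Multiply over $j$ and use~\eqref{eq:rough} again.
\end{proof}

\subsection{Averaging}

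Choose $j_0$ and then $b_0>0$ such that $2b_0\le x_{j_0}\le b/2$ for all backward orbits starting in $Y$. Set $U=[b_0,b]\times\T^d$. In this subsection $z_0\in U$, and all estimates are uniform in $z_0$. Let $\delta=\kappa/(5\gamma_1)\le\frac15$, so that $x_j^\kappa\ll j^{-5\delta}$.

Call a function $\chi(x,\theta)$ \emph{admissible} if $\int\chi(x,\cdot)\,d\nu=0$ for all $x\in(0,b]$, and $\|\chi(x,\cdot)\|_\Lip+|x\partial_x\chi(x,\cdot)|_\infty=O(x^{-\eps})$ for every $\eps>0$.

\begin{lemma}\label{lem:av}
If $\chi$ is admissible, then $\PP\big(|\sum_{j=1}^n\chi(z_j)|>n^{1-\delta}\big)\ll\exp(-n^{1-5\delta/2})$.
\end{lemma}

\begin{proof}
Let $Qv=\pi_0^{-1}\cL_0(\pi_0v)$. By~\eqref{eq:pi}, for $v:\T^d\to\R$ Lipschitz,
\[
\E(v(\theta_{j+1})\mid z_j)=Qv(\theta_j)+O(x_j^\kappa\|v\|_\Lip).
\]
Applying this to the functions $Q^iv$, we get $\E(v(\theta_{j+m})\mid z_j)=Q^mv(\theta_j)+O(mx_j^\kappa\|v\|_\Lip)$. Take $v=\chi(x_j,\cdot)$ and $m=\lceil\log^2n\rceil$. Note that $\log(x_j/x_{j+m})\ll mx_j^\kappa$, and that $x_i\gg n^{-\alpha}$ for $i\le n$. Hence $|\chi(z_i)|\ll n^{\delta/8}$ for $i\le n$, and
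\[
|\E(\chi(z_{j+m})\mid z_j)|\ll n^{\delta/8}(\tau^m+mj^{-5\delta}),\qquad 1\le j\le n-m .
\]
These conditional means, together with the first $m$ terms of the sum, contribute $o(n^{1-\delta})$.

For $j$ in a fixed residue class mod $m$, the variables $\chi(z_{j+m})-\E(\chi(z_{j+m})\mid z_j)$ are martingale differences of size $O(n^{\delta/8})$. By the Azuma--Hoeffding inequality, their sum exceeds $n^{1-\delta}/(2m)$ in modulus with probability at most $2\exp(-C^{-1}n^{1-9\delta/4}m^{-2})$. Sum over the $m$ classes.
\end{proof}

Since $x^{\gamma_0}/\Phi(x)$ is slowly varying, the functions
\[
\chi_1=\frac{x^{\gamma(\theta)}u(0,\theta)}{\Phi(x)}-1,\qquad \chi_2=x\partial_x\chi_1=(\gamma(\theta)-\bar\gamma(x))(1+\chi_1)
\]
are admissible. Let $n_*\ge1$ be least such that $|\sum_{j=1}^n\chi_i(z_j)|\le n^{1-\delta}$ for $i=1,2$ and all $n\ge n_*$. By Lemma~\ref{lem:av},
\begin{equation}\label{eq:nstar}
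\PP(n_*>n)\ll\exp(-n^{1-3\delta}).
\end{equation}

\begin{prop}\label{prop:xn}
(a) $x_n/\xi_n\to1$ as $n\to\infty$, uniformly on $\{n_*\le n\}$.

(b) There exists $C>0$ such that $s_n\ll n_*^C\sigma_n$ for all $n\ge1$. Also $\sum_{j\ge0}s_j\ll n_*^{1-4\delta}$.
\end{prop}

\begin{proof}
We have $\Delta_j=\Phi(x_j)(1+\chi_1(z_j))(1+O(x_j))$, and $x_j\to0$ uniformly. Therefore
\[
\frac1{\Phi(x_j)}-\frac1{\Phi(x_{j-1})}=(\gamma_0+o(1))\frac{\Delta_j}{\Phi(x_j)}=(\gamma_0+o(1))(1+\chi_1(z_j))
\]
uniformly as $j\to\infty$. Since $1+\chi_1\ge0$, summation gives $\Phi(x_n)\sim\alpha/n=\Phi(\xi_n)$ uniformly on $\{n_*\le n\}$. As $\bar\gamma\ge\gamma_0$, part (a) follows. In particular, $x_j\ll\xi_j$ and $\Phi(x_j)\ll1/j$ for $j\ge n_*$.

The logarithm of $x_{j-1}\Phi(x_{j-1})/(x_j\Phi(x_j))$ equals $(1+\bar\gamma(x_j))\Delta_j+O(\Delta_j^2)$. By~\eqref{eq:rough},
\[
\log\frac{s_n}{x_n\Phi(x_n)}=-\sum_{j=1}^n\Phi(x_j)\chi_2(z_j)+O(1).
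\]
Suppose that $n\ge n_*$. The terms with $j\le n_*$ contribute $O(\sum_{j\le n_*}\Delta_j)$, and $\sum_{j\le n_*}\Delta_j\ll\log(x_0/x_{n_*})\ll1+\log n_*$. For $j>n_*$, the weights $\Phi(x_j)$ are decreasing and $O(1/j)$. By summation by parts, the terms with $2^i\le j<2^{i+1}$ contribute $O(2^{-i\delta})$. Hence $s_n\ll n_*^Cx_n\Phi(x_n)\ll n_*^C\sigma_n$. For $n<n_*$, use $s_n\le1$.

Finally, by~\eqref{eq:s}, $s_j\ll j^{-5\delta}$ for all $j\ge1$, and $s_j\ll\xi_j^{1+\gamma_0}$ for $j\ge n_*$. The latter sequence is summable.
\end{proof}

\subsection{Inverse branches and distortion}

Extend the two branches of $f$ to $C^2$ local diffeomorphisms $f_L$ on $(0,a+r_*)\times\T^d$ and $f_R$ on $(a-r_*,1+r_*)\times\T^d$, with values in $\R\times\T^d$. The \emph{itinerary} of an orbit records $L$ for each point in $X$ and $R$ for each point in $Y$. Define, at every point $z$,
\[
R_nv(z)=\sum_{Fy=z,\ \varphi(y)=n}\frac{v(y)}{JF(y)},\qquad R(\omega)=\sum_{n\ge1}\omega^nR_n,\qquad R=R(1).
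\]

\begin{lemma}\label{lem:branch}
There exist $r_0>0$, $C_1\ge1$ and Borel functions $s,K:Y\to(0,\infty)$ as follows. If $\varphi(y)=n$, then $f_L^{n-1}f_R$ has a smooth right inverse $\psi_y$ on $B(Fy,r_0)$ with $\psi_y(Fy)=y$. Moreover:
\begin{itemize}
\item[(a)] $\|D\psi_y\|\le s(y)\le C_1$ and $|\nabla\log J\psi_y|\le K(y)\le C_1n$. The intermediate maps $f_L^jf_R\psi_y$, $0\le j<n$, are $C_1$-Lipschitz. Also $\sup_{\{\varphi>n\}}s\to0$ as $n\to\infty$.
\item[(b)] For each $q\ge0$, $\ |R_n((1+s/\sigma_n)^qe^{qK})|_\infty\ll\sigma_n$.
\end{itemize}
\end{lemma}

\begin{proof}
For $n\le j_0+1$ this follows from the inverse function theorem and compactness. Let $n=m+j_0+1$ with $m\ge1$. For $r_0$ small, the relevant local inverse of $f_L^{j_0}$ maps $B(Fy,r_0)$ into $U$. Lifting through the covering gives a backward orbit $z_0,\dots,z_m$, with $z_0\in U$, depending smoothly on the point of the ball. At the centre, $z_m=fy$. By Lemma~\ref{lem:back}, $\|Dz_j\|\ll s_j$. By~\eqref{eq:rough}--\eqref{eq:Df},
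\[
|\nabla\log s_j|\ll\sum_i\frac{\Delta_i}{x_i}s_i\ll\sum_ix_i^{\gamma_0}\Delta_i\ll1,\qquad
\big|\nabla\big(\log Jf^m(z_m)\big)\big|\ll\sum_{j=0}^ms_j .
\]
In particular, each $s_j$ varies by a bounded factor over the ball. Now compose $z_m$ with the local inverse of $f_R$ sending $fy$ to $y$, which is defined on a ball of uniform radius. This gives (a), with $s(y)=Cs_m$ and $K(y)=C\sum_{j\le m}s_j$ evaluated at the centre.

Points have boundedly many preimages under $f$, and $JF(y)\asymp Jf^m(z_m)$. So by Lemma~\ref{lem:back}, if $G(y)\ge0$ is a function of the orbit $z_0,\dots,z_m$ associated with $y$, then
\begin{equation}\label{eq:RG}
\int_{\{\varphi=n\}}G\le|R_nG|_\infty\ll\sup_{z_0\in U}\E_{z_0}(s_mG).
\end{equation}
Part (b) follows from Proposition~\ref{prop:xn}(b), since $\E\big(n_*^C\exp(Cn_*^{1-4\delta})\big)$ is bounded for every $C$ by~\eqref{eq:nstar}.
\end{proof}

\begin{cor}\label{cor:Leb}
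(a) The sets $\{\varphi>n\}$ and $\{y\in Y:f_1(y)\le\xi_n\}$ differ by a set of Lebesgue measure $o(\xi_n)$.

(b) If $w$ is continuous and $\int w(0,\cdot)\,d\nu=0$, then
\[
\int_{\{\varphi=n\}}\max_{0\le k<n}\Big|\sum_{k<j\le n}w\circ f^j\Big|=o(\xi_n).
\]
\end{cor}

\begin{proof}
(a) Fix $\eps>0$, and call $y$ exceptional if $|f_1(y)/\xi_{\varphi(y)}-1|>\eps$. By Proposition~\ref{prop:xn}(a), \eqref{eq:nstar} and~\eqref{eq:RG}, the measure of the exceptional points with $\varphi\ge k$ decays faster than any power of $k$. By~\eqref{eq:rough}, $\varphi\gg n^{1/2}$ on both sets, so exceptional points contribute $o(\xi_n)$. The other points of the symmetric difference satisfy $|f_1(y)/\xi_n-1|\le\eps$, and so have measure $O(\eps\xi_n)$.

(b) By approximation we may take $w$ Lipschitz. Then $w(0,\theta)$ is admissible, and $w(z_j)-w(0,\theta_j)\to0$ uniformly. By Lemma~\ref{lem:av}, $\max_{k\le m}|\sum_{j\le k}w(z_j)|\le\eps m$ outside an event of superpolynomially small probability. By~\eqref{eq:RG}, the integral is $O(\eps n\sigma_n)$ for large $n$.
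\end{proof}

\subsection{Iterates of $F$}

Write $\psi_{y,k}=\psi_y\circ\psi_{Fy}\circ\dots\circ\psi_{F^{k-1}y}$. We regard the itinerary of $y,fy,\dots,F^ky$ as part of the data of this \emph{branch}. Branches continue across the discontinuities of $F^k$, so their images may overlap. The next lemma shows that overlaps come with extra contraction.

\begin{lemma}\label{lem:overlap}
There exists $\lambda\in(0,1)$ such that for each $\beta\in(0,1)$ there are $r>0$, $C>0$ and sets $\Lambda_k(y)\subset\{1,\dots,k\}$, for $y\in Y$ and $k\ge1$, with the following properties.
\begin{itemize}
\item[(a)] $\psi_{y,k}$ is defined on $B(F^ky,r)$, and there $\|D\psi_{y,k}\|\le C\lambda^k\beta^{|\Lambda_k(y)|}$.
\item[(b)] Suppose that $\Lambda_k(y)=\Lambda_k(\tilde y)$ and that $\psi_{y,k}B(F^ky,r)$ meets $\psi_{\tilde y,k}B(F^k\tilde y,r)$. Then the two branches have the same itinerary, and agree on the intersection of the two balls.
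\end{itemize}
\end{lemma}

\begin{proof}
Choose $k_0$ with $\|(DF^{k_0})^{-1}\|\le\frac14$. The maps $\psi_{y,k_0}$ are defined on balls of radius $r_1=r_0C_1^{-k_0}$. By Lemma~\ref{lem:branch}(a), those involving a sufficiently large return time are $\frac12$-Lipschitz. The others have uniformly bounded second derivatives, so they too are $\frac12$-Lipschitz after decreasing $r_1$. Splitting into blocks of length $k_0$, we see that every $\psi_{y,k}$ is defined on $B(F^ky,r_1)$. It and all its intermediate maps are $C_2$-Lipschitz, for a fixed $C_2$.

Let $V=(a,a+2C_2r]\times\T^d$ and $\Lambda_k(y)=\{1\le i\le k:F^iy\in V\}$. Since $f_1(a+,\theta)=0$, we have $\inf_V\varphi\to\infty$ as $r\to0$. Choose $r\le r_1$ so that $s\le\frac12(\beta/C_1)^{k_0}$ on $V$. Each block containing a factor $\psi_{F^iy}$ with $i\in\Lambda_k(y)$ then has Lipschitz constant at most $\frac12\beta^{k_0}$. This proves (a) with $\lambda=2^{-1/k_0}$.

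For (b), decrease $r$ so that $f$ maps $[a-2C_2r,a]\times\T^d$ into $Y\setminus V$. This is possible since $a'>a$. Both itineraries contain exactly $k+1$ letters $R$, and begin and end with $R$, so neither is a proper prefix of the other. Suppose they first differ at time $t$, say $f^ty\in Y$ and $f^t\tilde y\in X$. Applying the first $t$ letters to a common point of the two images gives a point within $C_2r$ of both $f^ty$ and $f^t\tilde y$. Hence $f^ty\in V$ and $f^{t+1}\tilde y\in Y\setminus V$. These points are $F^iy$ and $F^i\tilde y$ for the same $i\in\{1,\dots,k\}$, contradicting $\Lambda_k(y)=\Lambda_k(\tilde y)$.

So the branches are right inverses of the same local diffeomorphism. They agree at one point, and hence on the connected intersection of the balls.
\end{proof}

Let $S_m=\overline Y\cap\bigcup_{j=0}^mf^j(\partial Y)$, where $\partial Y=\Sigma\cup\{x=1\}$. Orbits of length at most $m$ ending in $\overline Y$ stay away from $N$, so $S_m$ is covered by finitely many compact $C^1$ discs of dimension $d$. Its $\eps$-neighbourhood therefore has measure $O(\eps)$. By (H2), $\varphi$ is bounded on $\{x=1\}$, by $n_1$ say. Set $S=S_{n_1}$.

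Say that $\psi=\psi_{y,k}$ is \emph{valid} at $z$ if $\psi z\in Y$ and its $f$-orbit follows the itinerary of $\psi$. In that case $F^k\psi z=z$.

\begin{prop}\label{prop:valid}
Let $z\notin\Sigma$ be a point of the domain of $\psi=\psi_{y,k}$ lying on the boundary of the set where $\psi$ is valid. Then $\psi$ is valid at $z$, $F^j\psi z\in S$ for some $1\le j\le k$, and $z\in S_{\varphi_k(y)}$.
\end{prop}

\begin{proof}
By continuity, the intermediate points at $z$ labelled $L$ lie in $X\setminus N$ and those labelled $R$ lie in $\overline Y$. None of the latter lies in $\Sigma$, because $f_R\Sigma\subset N$ and $z\notin\Sigma$. So $\psi$ is valid at $z$. The orbit from $\psi z$ to $z$ meets $\partial Y$, since otherwise $\psi$ would be valid near $z$. Thus $z\in S_{\varphi_k(y)}$. The remaining claim holds because $S$ contains $f\Sigma\subset Y$, $\{x=1\}$ and $F\{x=1\}$.
\end{proof}

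\begin{prop}\label{prop:cover}
Let $Z=(a,a')\times\T^d$. For every nonempty open $O\subset Y$ there exists $k\ge1$ such that $F^k(O\cap\{\varphi_k=n\})\supset Z$ for all large $n$. If $O=Z$, we can take $k=1$.
\end{prop}

\begin{proof}
For the first claim, take $O$ to be a ball in the interior of $Y$. If no $f^tO$ meets $\Sigma$, then by connectedness all points of $O$ have the same itinerary. Each $F^k|_O$ is then a local diffeomorphism with $\|(DF^k)^{-1}\|\ll\lambda^k$. For large $k$, a segment joining the image of the centre to $\Sigma$ lifts to $O$, which is a contradiction.

Let $t$ be least such that $f^tO$ meets $\Sigma$. Then $f^tO$ is open, and points of $O$ share their itinerary before time $t$. By (H2), $f(Y\cap f^tO)$ contains a set $(0,\eps)\times O'$ with $O'$ open and nonempty. The set $fZ$ also contains such a product. Choose $m$ with $g^mO'=\T^d$, and decrease $\eps$ so that $[0,\eps)\times O'\subset A_{m+1}$. Since $f$ is an open map near $N$, the set $f^m([0,\eps)\times O')$ is a neighbourhood of $N$ in $M$. Every point of $Z$ has a backward orbit, and by~\eqref{eq:rough} it lies in this neighbourhood from a uniform time onwards. Both claims follow.
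\end{proof}

\section{Estimates in generalized BV}\label{sec:B}

For $v:\R\times\T^d\to\C$, let $\osc_\eps v(z)$ be the diameter of $v(B(z,\eps))$. For $1\le p<\infty$, let $\cB_p$ consist of the bounded Borel functions vanishing off $Y$ for which
\[
\|v\|_{\cB_p}=|v|_\infty+[v]_p<\infty,\qquad [v]_p=\sup_{\eps>0}\eps^{-1/p}|\osc_\eps v|_p .
\]
Here functions are defined everywhere and $|v|_\infty$ is the supremum. Values of $\eps$ bounded away from $0$ contribute only $O(|v|_\infty)$ to $[v]_p$.

The space $\cB_p$ is a Banach algebra, dense in $L^1(Y)$, whose elements are continuous almost everywhere. Since $|v(\cdot+t)-v|_p\le|t|^{1/p}[v]_p$, its unit ball is totally bounded in $L^1$, and $\cB_1\subset\BV$. For Borel $G\subset Y$, H\"older's inequality gives
\begin{equation}\label{eq:Holder}
|R^k(1_Gv)|_p\le|R^k1_G|_\infty^{1-1/p}\,|v|_p .
\end{equation}

\subsection{Estimates for $\|R_n\|$}

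\begin{lemma}\label{lem:Rn}
(a) Let $p>1$. Then $\|R_n\|_{\cB_p}\ll\sigma_n$. More generally,
\[
\|R_n(v\cdot w\circ f^j)\|_{\cB_p}\ll\sigma_n\|v\|_{\cB_p}\|w\|_{1/p}\quad\text{for $w\in C^{1/p}(M)$, $0\le j\le n$.}
\]

(b) For $p\ge1$, each $R_n$ is bounded on $\cB_p$, and $\|\sum_{j>n}\omega^jR_j\|_{\cB_p}\to0$ uniformly in $\omega\in\barD$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:branch}(b), $|R_nv|_\infty\ll\sigma_n|v|_\infty$. Let $\eps$ be small and $\dist(z,S)\ge\eps$. If $z\notin Y$, then $R_nv=0$ on $B(z,\eps)$. If $z\in Y$, then by Proposition~\ref{prop:valid} a branch $\psi_y$ that is valid somewhere in $B(z,\eps)$ is valid throughout. So on this ball $R_nv=\sum_yv\circ\psi_y\,J\psi_y$, summed over the $y\in F^{-1}z$ with $\varphi(y)=n$. Each term differs from its value at $z$ by at most
\[
JF(y)^{-1}\big(\osc_{s(y)\eps}v(y)+\eps e^{K(y)}|v|_\infty\big).
\]
It follows that, everywhere,
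\begin{equation}\label{eq:osc}
\osc_\eps(R_nv)\le2R_n(\osc_{s\eps}v)+C\sigma_n|v|_\infty\big(\eps1_Y+1_{\{\dist(\cdot,S)<\eps\}}\big).
\end{equation}
The last term has $L^p$ norm $O(\sigma_n|v|_\infty\eps^{1/p})$.

Partition $\{\varphi=n\}$ into $G_0=\{s\le\sigma_n\}$ and $G_i=\{2^{i-1}\sigma_n<s\le2^i\sigma_n\}$, $i\ge1$. By Lemma~\ref{lem:branch}(b), $|R1_{G_i}|_\infty\ll2^{-qi}\sigma_n$ for every $q$. For $p>1$ and $q$ large, \eqref{eq:Holder} gives
\[
|R_n(\osc_{s\eps}v)|_p\ll\sum_{i\ge0}(2^{-qi}\sigma_n)^{1-1/p}(2^i\sigma_n\eps)^{1/p}[v]_p\ll\sigma_n\eps^{1/p}[v]_p .
\]
Hence $\|R_n\|_{\cB_p}\ll\sigma_n$. By Lemma~\ref{lem:branch}(a), $w\circ f^j\circ\psi_y$ oscillates by $O(\eps^{1/p}\|w\|_{1/p})$ on $B(z,\eps)$, so the same argument proves the rest of (a).

Part (b) follows for $p>1$. For $p=1$, integrate~\eqref{eq:osc}, and use
$\sum_{j>n}|R_j(\osc_{s\eps}v)|_1\le\eps[v]_1\sup_{\{\varphi>n\}}s$.
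\end{proof}

\subsection{Lasota--Yorke inequality}

We estimate the supremum norm first. This allows arbitrary constants in the boundary terms afterwards.

\begin{lemma}\label{lem:sup}
For each $p\ge1$ there exists $\tau<1$ such that $|R^k|v||_\infty\ll\tau^k\|v\|_{\cB_p}+3^k|v|_1$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:overlap} with $\beta$ so small that $\tau_1=\lambda^{1/p}(1+\beta^{1/p})<1$. Fix $z\in Y$ and $k\ge1$. Call $y\in F^{-k}z$ \emph{tame} if $K(F^iy)\le k^2$ for $0\le i<k$. By Lemma~\ref{lem:branch}(b), the other preimages contribute to $R^k|v|(z)$ at most
\[
k|R1|_\infty^{k-1}|R1_{\{K>k^2\}}|_\infty|v|_\infty\le C^ke^{-k^2}|v|_\infty .
\]

If $y$ is tame, then $|\nabla\log J\psi_{y,k}|\ll\sum_ik^2\lambda^i\ll k^2$. Hence the set $B_y=\psi_{y,k}B(z,rk^{-2})$ satisfies $JF^k(y)^{-1}\ll k^{2(d+1)}\Leb B_y$. With $\eps_\Lambda=C\lambda^k\beta^{|\Lambda|}$, this gives
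\[
\frac{|v(y)|}{JF^k(y)}\ll k^{2(d+1)}\int_{B_y}\big(|v|+\osc_{\eps_\Lambda}v\big),\qquad\Lambda=\Lambda_k(y).
\]
By Lemma~\ref{lem:overlap}(b), the sets $B_y$ with a given $\Lambda$ are disjoint. They lie in a fixed bounded set. So the tame preimages contribute at most a constant times
\[
k^{2(d+1)}\sum_{\Lambda\subset\{1,\dots,k\}}\big(|v|_1+\eps_\Lambda^{1/p}[v]_p\big)\ll k^{2(d+1)}\big(2^k|v|_1+\tau_1^k[v]_p\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:LY}
For each $p\ge1$ there exists $\tau<1$ such that
$\|R(\omega)^kv\|_{\cB_p}\ll\tau^k\|v\|_{\cB_p}+|v|_1$ for all $k\ge0$, $\omega\in\barD$.
\end{lemma}

\begin{proof}
Let $C_3=\sup_k\|R^k\|_{L^p}$. For $p=1$ we have $C_3=1$. Once the lemma is known for $p=1$, we have $\sup_k|R^k1_Y|_\infty<\infty$, and then $C_3<\infty$ for every $p$ by~\eqref{eq:Holder}. So we may assume that $C_3<\infty$.

Let $\tilde R=\sum_{j\le n}\omega^jR_j$. The proof of~\eqref{eq:osc}, applied to the branches of $F^k$ with all return times at most $n$, gives for small $\eps$
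\[
\osc_\eps(\tilde R^kv)\le2R^k(\osc_{C\lambda^k\eps}v)+C_{k,n}|v|_\infty\big(\eps1_Y+1_{\{\dist(\cdot,S_{kn})<\eps\}}\big).
\]
Hence $\|\tilde R^kv\|_{\cB_p}\le2C_3(C\lambda^k)^{1/p}[v]_p+C'_{k,n}|v|_\infty$. Fix $k$ so that the first coefficient is at most $\frac14$. By Lemma~\ref{lem:Rn}(b), fix $n$ so that $\|R(\omega)^k-\tilde R^k\|_{\cB_p}\le\frac14$. Then
\[
\|R(\omega)^kv\|_{\cB_p}\le\tfrac12\|v\|_{\cB_p}+C|v|_\infty .
\]
Iterating this and using Lemma~\ref{lem:sup},
\[
\|R(\omega)^{mk}v\|_{\cB_p}\le2^{-m}\|v\|_{\cB_p}+C\sum_{j<m}2^{j-m}\big(\tau^{jk}\|v\|_{\cB_p}+3^{jk}|v|_1\big).
\]
For a fixed large $m$, the right side is at most $\frac12\|v\|_{\cB_p}+C'|v|_1$. Iterate once more, using $|R(\omega)v|_1\le|v|_1$.
\end{proof}

\subsection{Densities and aperiodicity}

We use Hennion's theorem~\cite{HH} in the following form. If the unit ball of a Banach space is totally bounded for a continuous seminorm $|\cdot|$, and a bounded operator $T$ satisfies $\|T^kv\|\ll\tau^k\|v\|+|v|$, then the essential spectral radius of $T$ is at most $\tau$.

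\begin{lemma}\label{lem:spec}
There is a probability density $h_Y\in\cB_1$ with $\inf_Zh_Y>0$ such that, on each $\cB_p$:
\begin{itemize}
\item[(a)] $R^k\to\Pi$ exponentially fast, where $\Pi v=h_Y\int v$;
\item[(b)] $R(\omega)$ has spectral radius less than $1$ for $\omega\in\barD\setminus\{1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:LY}, $R(\omega)$ is power bounded with essential spectral radius less than $1$. Suppose that $R(\omega)v=\zeta v$ with $|\zeta|=1$ and $v\ne0$. By Lemma~\ref{lem:LY} again, $|v|_1>0$, and we normalize so that $|v|_1=1$. Integrating $|v|\le R(|\omega|^\varphi|v|)$ shows that $|\omega|=1$ and that equality holds almost everywhere. So $|v|\,d\Leb$ is $F$-invariant and, with $\sgn v=v/|v|$,
\begin{equation}\label{eq:cohom}
v(Fy)\neq0,\quad \zeta\sgn v(Fy)=\omega^{\varphi(y)}\sgn v(y)\qquad\text{for a.e.\ $y$ with $v(y)\ne0$.}
\end{equation}

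We claim that on some ball $v\ne0$ and $\sgn v$ is constant, almost everywhere. The set of $y$ with $\dist(F^{k-i}y,S)\le C\lambda^i\eps$ for some $0\le i<k$ has $|v|\,d\Leb$-measure $O(\eps)$, uniformly in $k$. Fix $\eps$ so that this is at most $\frac12$. For all other $y$, Proposition~\ref{prop:valid} shows that $\psi_{y,k}$ is valid on $B(F^ky,\eps)$.

Let $t>0$. Since $v$ is continuous almost everywhere, for large $k$ we can choose such a $y$ for which, in addition, $v\ne0$ and $\sgn v$ varies by at most $t$ on $B(y,C\lambda^k\eps)$. By~\eqref{eq:cohom}, the same holds off a null set on $B(F^ky,\eps)$. Letting $t\to0$ and taking a limit point of the centres proves the claim, with a ball of radius $\eps/2$.

Apply Proposition~\ref{prop:cover} to this ball. By~\eqref{eq:cohom}, there are $k$ and $\zeta_0$ such that $v\ne0$ and $\sgn v=\zeta_0\zeta^{-k}\omega^n$ almost everywhere on $Z$, for all large $n$. Hence $\omega=1$. The case $O=Z$ of that proposition now gives $\zeta=1$. This proves (b).

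We have also shown that $\int_Zv\ne0$ for every nonzero fixed vector of $R$, so the fixed space has dimension at most one. Since $R$ is power bounded and preserves integrals, (a) follows, with $h_Y=\lim_kR^k1_Y/\Leb Y$. Finally, $h_Y$ is positive at some continuity point, so it is bounded below on a ball. By Proposition~\ref{prop:cover} and $R^kh_Y=h_Y$, it is bounded below on $Z$.
\end{proof}

By density, for all $v\in L^1(Y)$ and $\omega\in\barD\setminus\{1\}$,
\begin{equation}\label{eq:L1}
R^kv\to\Pi v\quad\text{and}\quad R(\omega)^kv\to0\quad\text{in $L^1$.}
\end{equation}

\subsection{Tail of the return time}

Let $L$ be the transfer operator of $f$ for Lebesgue measure, and let $Pv=L(1_Xv)$. Then $R_n=1_YP^{n-1}L1_Y$. Define $h=\sum_{k\ge0}P^kLh_Y$. We have $1_Yh=h_Y$ and $Lh=h$, so $d\mu=h\,d\Leb$ is $\sigma$-finite and $f$-invariant. If $\mu$ is finite, we rescale $h$ to make it a probability measure. With $h_0=L(1_Yh)$,
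\begin{equation}\label{eq:h}
h=Ph+h_0,\qquad P^nh=\sum_{k\ge n}P^kh_0,\qquad\mu(A_n)=\sum_{k\ge n}\mu(\varphi>k).
\end{equation}

An absolutely continuous invariant probability measure is determined by its restriction to $Y$, since almost every point visits $Y$. That restriction is $F$-invariant, so by~\eqref{eq:L1} the measure is a multiple of $\mu$.

\begin{prop}\label{prop:tail}
$\mu(\varphi>n)\sim c_0\xi_n$, where
\[
c_0=\int_{\T^d}\frac{h(a+,\theta)}{\partial_xf_1(a+,\theta)}\,d\theta\in(0,\infty).
\]
The measure $\mu$ is finite if and only if $\gamma_0<1$. In that case $\mu(A_n)\sim cn\xi_n$ with $c=c_0/(\alpha-1)$.
\end{prop}

\begin{proof}
Since $1_Yh\in\BV$, its restriction to almost every line $\theta={\rm const}$ has bounded variation~\cite{EG}. Hence the essential limit $h(a+,\theta)$ exists for almost every $\theta$. It is bounded above and below by Lemma~\ref{lem:spec}. By (H2), $\partial_xf_1(a+,\theta)>0$. Dominated convergence gives $\mu(y\in Y:f_1(y)\le t)\sim c_0t$ as $t\to0$. Now apply Corollary~\ref{cor:Leb}(a). The last statements follow from~\eqref{eq:h}, regular variation, and $\xi_n\gg n^{-\alpha}$.
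\end{proof}

\section{Decay of correlations and infinite measure mixing}\label{sec:R}

Fix $p=1/\eta>1$ and write $\cB=\cB_p$. Let $T_n=1_YL^n1_Y$. Decomposing orbits according to their visits to $Y$ gives the renewal equation $T(\omega)=\sum_n\omega^nT_n=(I-R(\omega))^{-1}$ for $|\omega|<1$, as in~\cite{Sarig}. Until Subsection~\ref{sec:inf} we suppose that $\gamma_0<1$. Then $\sum\xi_n<\infty$ and $\sum_{j\le n}\xi_j\xi_{n-j}\ll\xi_n$. Also
\begin{equation}\label{eq:E}
\xi_n+\mu(A_n)^2\ll E(n)=o(\mu(A_n)).
\end{equation}

\subsection{Renewal estimates}

The next lemma follows the method of~\cite{G04,Sarig}. We include a proof because $\xi_n$ need not be a power of $n$. For a function $v$ on $M$, let $\|v\|_M=|v|_1+\|1_Yv\|_\cB$.

\begin{lemma}\label{lem:renewal}
For $v\in\cB$ we have $\|L^{n+1}v-L^nv\|_M\ll\xi_n\|v\|_\cB$. If $\int v=0$, then $\|L^nv\|_M\ll\xi_n\|v\|_\cB$.
\end{lemma}

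\begin{proof}
Since $\Pi R=\Pi$, we have $I-R(\omega)=((1-\omega)\Pi+I-\Pi)D(\omega)$, where
\[
D(\omega)=\Pi\sum_{k\ge0}\omega^k\sum_{j>k}R_j+(I-\Pi)(I-R(\omega)).
\]
The coefficients satisfy $\|D_n\|\ll\xi_n$ by Lemma~\ref{lem:Rn}. By Lemma~\ref{lem:spec}, $D(\omega)$ is invertible for $\omega\in\barD\setminus\{1\}$. The operator $D(1)$ is block triangular for the splitting $\C h_Y\oplus\ker\Pi$, with invertible diagonal blocks $\int\varphi h_Y$ and $I-R$.

By the theorem of Bochner \& Phillips~\cite{BP}, an everywhere invertible, absolutely convergent Fourier series with values in a Banach algebra has an absolutely convergent inverse. Hence $B(\omega)=D(\omega)^{-1}=\sum_{n\ge0}\omega^nB_n$ with $\sum\|B_n\|<\infty$.

We now differentiate, as in~\cite{CNW}. From $B'=-BD'B$,
\[
n\|B_n\|\le\sum_{i+j+k=n}j\|B_i\|\|D_j\|\|B_k\|\le C_\eps n\xi_n+C\eps n\max_{n/3\le i<n}\|B_i\| .
\]
Here $\eps<\frac13$, and the two terms correspond to $j\ge\eps n$ and $j<\eps n$. Since $\xi_i\ll\xi_n$ for $i\ge n/3$, induction with $\eps$ small gives $\|B_n\|\ll\xi_n$. As $T(\omega)=B(\omega)((1-\omega)^{-1}\Pi+I-\Pi)$, we obtain
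\[
\|T_n(I-\Pi)\|+\|T_n-T_{n-1}\|\ll\xi_n\qquad(T_{-1}=0).
\]

Finally, $L^nv=T_nv+\sum_{j=1}^n1_XP^{j-1}LT_{n-j}v$, and $|1_XP^{j-1}Lv'|_1\le\int_{\{\varphi>j\}}|v'|\ll\xi_j\|v'\|_\cB$ for $v'\in\cB$. Both estimates follow by convolution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}(b,c)]
Note that $|\int v'w|\le\|v'\|_M\|w\|_*$. Part (c) is then Lemma~\ref{lem:renewal} applied to $vh\in\cB$.

For (b), let $q_k=1_YP^k(vh)$. If $v\in\cB$, then $q_0=vh$ and $q_k=0$ for $k\ge1$. If $v\in C^\eta(M)$, then $q_k=\sum_{m>k}R_m(1_Yh\cdot v\circ f^{m-k})$ by~\eqref{eq:h}. In both cases $\|q_k\|_\cB\ll\xi_k\|v\|$, by Lemma~\ref{lem:Rn}(a). Decomposing according to the first visit to $Y$,
\[
L^n(vh)=P^n(vh)+\sum_{k<n}L^{n-k}q_k .
\]
By Lemma~\ref{lem:renewal}, replacing $L^{n-k}q_k$ by $(\int q_k)L^nh_Y$ costs $O(\|v\|\xi_k\sum_{j=n-k}^n\xi_j)$ in the norm $\|\cdot\|_M$. If $j+k\ge n$, then one of $j,k$ is at least $n/2$. So the total cost is $O(E(n)\|v\|)$, and
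\begin{equation}\label{eq:main}
L^n(vh)=P^n(vh)+\Big(\int_{M\setminus A_n}v\,d\mu\Big)L^nh_Y+O(E(n)\|v\|).
\end{equation}

Taking $v=1$ gives $\|L^nh_Y-h\|_M\ll\mu(A_n)$. By linearity, \eqref{eq:main} also applies to $\bar v=v-\int v\,d\mu$. Using~\eqref{eq:E},
\begin{equation}\label{eq:main2}
\Big\|L^n(\bar vh)-P^n(\bar vh)+h\int_{A_n}\bar v\,d\mu\Big\|_M\ll E(n)\|v\| .
\end{equation}
Integration against $w$ gives the first statement of (b). If $v,w$ vanish off $Y$, the integral over $A_n$ equals $\int v\,d\mu\,\big(\mu(A_n)\int w\,d\mu-\int_YwP^nh\big)$, and $|1_YP^nh|_\infty\ll\xi_n$.
\end{proof}

\subsection{The leading term}

It remains to average observables over $N$. We have little information on the regularity of $h$ near $N$, so we use a relative entropy argument.

\begin{lemma}\label{lem:entropy}
If $v\in C^\eta(M)$ and $\int v(0,\cdot)\,d\nu=0$, then $|P^n(vh)|_1=o(\mu(A_n))$.
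\end{lemma}

\begin{proof}
We ignore the null set $N$. Regard $\pi_0$ as a function on $M$, and let $H=h/\pi_0$. The sets $A_n$ shrink to $N$ by~\eqref{eq:rough}. The local diffeomorphism $f_R:\Sigma\to N$ is onto, so $fZ$ contains $(0,\eps)\times\T^d$ for some $\eps>0$. Hence $h\ge h_0\asymp1$ on $A_n$ for large $n$. In particular, $\Leb A_n\ll\int_{A_n}h_0\ll\xi_n$. Fix $c_1>0$ such that $G=\log(H/c_1)\ge0$ on these sets.

Let $X_k=A_k\setminus A_{k+1}$, so that $\mu(X_k)\ll\xi_k$. On $X_k$ we have $h\le Jf^k\cdot h\circ f^k\le C^k$, and so $G\ll k$. By~\eqref{eq:h}, $\int_{X_{k+1}}G\circ f\,d\mu=\int_{X_k}G(h-h_0)$. Summing over $n\le k<m$,
\[
\int_{A_{n+1}\setminus A_{m+1}}(G-G\circ f)\,d\mu\le\int_{X_m}G\,d\mu+\int_{A_n}Gh_0 .
\]
The first term on the right is $O(m\xi_m)$, which tends to $0$. Since $G\ll\sqrt h$, the second is $O\big((\Leb A_n\cdot\mu(A_n))^{1/2}\big)=o(\mu(A_n))$.

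Put $t=H\circ f/H$, so that $-\log t=G-G\circ f$. Since $P\pi_0/\pi_0\to1$ uniformly as $x\to0$,
\[
\int_{A_{n+1}}t\,d\mu=\int_{A_n}H\,P\pi_0\sim\mu(A_n)\sim\mu(A_{n+1}).
\]
Letting $m\to\infty$, we conclude that the nonnegative function $t-1-\log t$ has $\mu$-integral $o(\mu(A_n))$ over $A_{n+1}$. For each $\eps>0$ we have $|t-1|\le\eps+C_\eps(t-1-\log t)$. Hence $\int_{A_n}|H\circ f-H|=o(\mu(A_n))$. Since each $P^j1$ is bounded, it follows that $\int_{A_n}|H\circ f^m-H|=o(\mu(A_n))$ for every fixed $m$. Therefore
\[
|P^n(vh)|_1\le|P^n(v\pi_0\,H\circ f^m)|_1+o(\mu(A_n))\le\int_{A_{n-m}}H\,|P^m(v\pi_0)|+o(\mu(A_n)).
\]
As $x\to0$, $P^m(v\pi_0)$ converges uniformly to $\cL_0^m(v(0,\cdot)\pi_0)$. So
\[
\limsup_{n\to\infty}|P^n(vh)|_1/\mu(A_n)\ll|\cL_0^m(v(0,\cdot)\pi_0)|_\infty ,
\]
and the right side tends to $0$ as $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}(a)]
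The upper bound follows from (b). By~\eqref{eq:E}, \eqref{eq:main2} and Lemma~\ref{lem:entropy} applied to $\bar v-I_v$,
\[
\big|L^n(\bar vh)-I_v(P^nh-\mu(A_n)h)\big|_1=o(\mu(A_n)).
\]
The probability density $P^nh/\mu(A_n)$ gives mass $\mu(A_{n+k})/\mu(A_n)\to1$ to each fixed $A_k$, while $\mu(A_k)\to0$ as $k\to\infty$. Hence $|P^nh-\mu(A_n)h|_1\sim2\mu(A_n)$. This is the first limit.

For the second, subtract a constant from $w$ so that $\int w(0,\cdot)\,d\nu=0$. Then $I_w=-\int w\,d\mu$. By~\eqref{eq:h} and Corollary~\ref{cor:Leb}(b),
\[
\int w\,P^nh=\int_Y\sum_{n<j\le\varphi}w\circ f^j\,d\mu=\sum_{m>n}o(\xi_m)=o(\mu(A_n)).\qedhere
\]
\end{proof}

\subsection{Infinite measure}\label{sec:inf}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
The first assertion was proved in Section~\ref{sec:B}. For the second we use~\cite[Theorem~1.4]{G11}, which gives the following. Suppose that operators $R_n$ on a Banach space have the spectral properties (a,b) of Lemma~\ref{lem:spec}, and write $\Pi R_j\Pi=r_j\Pi$. Suppose that $t_n=\sum_{j>n}r_j$ is regularly varying with index $-\alpha\in(-1,0)$, and that $\|R_n\|\ll t_n/n$. Then $nt_nT_n\to\pi^{-1}\sin(\alpha\pi)\Pi$.

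Here $t_n=\mu(\varphi>n)\sim c_0\xi_n$, and the norm bound is Lemma~\ref{lem:Rn}(a). Since $\int v\,w\circ f^n\,d\mu=\int w\,T_n(vh)$, the result follows with $c=\sin(\alpha\pi)/(\pi c_0)$.
\end{proof}

\section{Observables of bounded variation}\label{sec:BV}

Suppose that $\gamma\in(0,1)$ is constant. Let $\BV(Y)$ be the space of functions of bounded variation on $\R\times\T^d$ vanishing off $Y$, with norm $\|v\|_\BV=|v|_1+\Var v$. It embeds compactly in $L^1$ and continuously in $L^{(d+1)/d}$; see~\cite{EG} for these facts and for the trace theorem. As in~\cite{Cowieson,EMV}, we estimate boundary terms by traces.

\begin{lemma}\label{lem:BV}
$\Var(R(\omega)^kv)\ll\tau^k\Var v+2^k|v|_1$ for some $\tau<1$, uniformly in $\omega\in\barD$. Also $\|R_n\|_\BV\ll\sigma_n$.
\end{lemma}

\begin{proof}
By~\eqref{eq:rough} and~\eqref{eq:s}, now $s\ll\sigma_\varphi$ and $K\ll1$. By mollification and lower semicontinuity of the variation, we may take $v\in C^1_c(\R\times\T^d)$, with the operators acting on $1_Yv$.

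Apply Lemma~\ref{lem:overlap} with $\tau=\lambda(1+\beta)<1$, and cover $\overline Y$ by finitely many balls $B$ of radius $r/3$. Let $\Psi_k(B)$ be the set of distinct restrictions to the doubled ball $2B$ of the branches $\psi_{y,k}$ with $F^ky\in B$. Put $v_\psi=v\circ\psi\,J\psi$, and let $\cH$ be $d$-dimensional Hausdorff measure. By the trace theorem and the bound on $K$,
\begin{equation}\label{eq:trace}
\|v_\psi\|_{W^{1,1}(2B)}+\int_{S\cap B}|v_\psi|\,d\cH\ll\int_{\psi(2B)}\big(|v|+\|D\psi\|_\infty|\nabla v|\big).
\end{equation}
Group the branches according to $\Lambda_k$. By Lemma~\ref{lem:overlap}, the sum of~\eqref{eq:trace} over $B$ and $\psi\in\Psi_k(B)$ is $O(V_k)$, where $V_k=\tau^k|\nabla v|_1+2^k|v|_1$. In particular $\int_SR^k|v|\,d\cH\ll V_k$.

On $B$ we have $R(\omega)^kv=\sum_\psi\omega^{\varphi_k}1_{G_\psi}v_\psi$, where $G_\psi$ is the set on which $\psi$ is valid. The variation of each term on $B$ is at most
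\[
\int_B|\nabla v_\psi|+\int_{B\cap\partial G_\psi}|v_\psi|\,d\cH .
\]
The gradient terms and the boundary points in $\Sigma$ contribute $O(V_k)$. By Proposition~\ref{prop:valid}, every other boundary point $z$ lies in $G_\psi$ and has $F^{k-i}\psi z\in S$ for some $0\le i<k$. The Jacobian of $F^i$ along any hyperplane is at most $JF^i\|(DF^i)^{-1}\|$. So by the area formula, the points with a given $i$ contribute at most
\[
\int\sum_{y\in S\cap F^{-i}z}\frac{R^{k-i}|v|(y)}{JF^i(y)}\,d\cH(z)\ll\lambda^i\int_SR^{k-i}|v|\,d\cH\ll\lambda^iV_{k-i}.
\]
Since $\lambda<\tau$, summing over $i$ proves the first estimate.

Now take $k=1$, and keep only the branches with return time $n$. For each $B$, their images are disjoint and $B\cap\partial G_\psi\subset S$. By~\eqref{eq:trace}, each $R_n$ is bounded on $\BV(Y)$. For large $n=m+j_0+1$, the construction in Lemma~\ref{lem:branch} gives
\begin{equation}\label{eq:RnBV}
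\|R_nv\|_\BV\ll\sigma_n|\nabla v|_1+\int_UP^mv_0,\qquad v_0=L(1_Y|v|).
\end{equation}
Put $v_1=L(1_Y|\nabla v|)$. By the choice of $b$, the right branch is a covering over $[0,b]\times\T^d$. So $v_0$ extends to a Lipschitz function there, with local slope $O(v_1)$.

Let $(x,\theta)\in U$, and let $z_j(t)$ be successive lifts to $X$ of the segment $z_0(t)=(t,\theta)$, $0\le t\le x$. By Lemma~\ref{lem:back} and~\eqref{eq:s}, $|z_j'(t)|\ll s_j(t)\ll\min\{1,j^{-\alpha}/t\}^{1+\gamma}$. So the $j$th lift has length $O(j^{-\alpha})$, which is summable. Lemma~\ref{lem:back} now gives
\[
Jf^m(z_m(t))^{-1}\asymp s_m(t)\,Jg^m(\theta_m(0))^{-1}.
\]
Also $s_m(x)\ll\sigma_m$, and
\[
v_0(z_m(x))\le v_0(z_m(0))+C\int_0^xv_1(z_m(t))s_m(t)\,dt .
\]
Divide by $Jf^m(z_m(x))$ and sum over the lifts to obtain
\[
P^mv_0(x,\theta)\ll\sigma_m\Big(\cL_0^m(v_0(0,\cdot))(\theta)+\int_0^bP^mv_1(t,\theta)\,dt\Big).
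\]
Hence $\int_UP^mv_0\ll\sigma_m(\int_\Sigma|v|\,d\cH+|\nabla v|_1)\ll\sigma_n\|v\|_\BV$. Substitute this into~\eqref{eq:RnBV}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}(d)]
Iterating the first estimate of Lemma~\ref{lem:BV} for a fixed large $k$ gives the inequality of Lemma~\ref{lem:LY} on $\BV(Y)$. By Hennion's theorem and~\eqref{eq:L1}, Lemma~\ref{lem:spec}(a,b) holds on $\BV(Y)$. Also $\int_{\{\varphi>j\}}|v|=\sum_{n>j}|R_n|v||_1\ll\xi_j\|v\|_\BV$. So the proof of Lemma~\ref{lem:renewal} applies with $\cB=\BV(Y)$.

Since $1_Yh$ is bounded and of bounded variation, $\|vh\|_\BV\ll\|v\|_\BV+|v|_\infty$. Thus~\eqref{eq:main} holds for $v$ in the corresponding norm $\|\cdot\|_M$, and we already have it for the constant function $1$. Both versions of $\|\cdot\|_M$ dominate the norms of $L^1(M)$ and $L^{(d+1)/d}(Y)$. The proof of (b,c) now goes through with H\"older's inequality.
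\end{proof}

\begin{rmk}\label{rmk:L1}
In part (d), $|1_Yw|_{d+1}$ cannot be replaced by $|1_Yw|_1$. By Section~\ref{sec:R}, $T_n(1_Yh)\to\mu(Y)1_Yh$ uniformly, so $T_n(1_Yh)\ge c_2>0$ on $Z$ for all large $n$. Fix such an $n$. Let $B\subset Z$ be a ball of radius $\eps$ whose centre is fixed outside $\overline{S_n}$, and take $w=1_B$, $v=1_{Y\cap f^{-n}B}$. Then $|v|_\infty=1$. As $\eps\to0$, both $\|v\|_\BV$ and $\int v\,d\mu$ tend to $0$, while $\rho_{v,w}(n)\ge(c_2-o(1))|w|_1$. This is incompatible with an error bound $CE(n)\|v\||w|_1$. Subtracting a small multiple of $1_Y$ from $v$ gives the same conclusion for (c).
\end{rmk}

\end{document}
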